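\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\col{\mathrm{col}}
\newcommand\cont{\mathrm{cont}}
\newcommand\sgn{\mathrm{sgn}}
\newcommand\SYT{\mathrm{SYT}}

\begin{document}

\title[A modular Vershik--Kerov criterion]
{A Vershik--Kerov criterion for modular representations of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vershik and Kerov determined which sequences of complex irreducible representations of the symmetric groups are asymptotically regular. We solve the same problem in every characteristic $p>0$. The restriction of $D^\lambda$ to each fixed $S_m$ is free up to a vanishing fraction of its dimension if and only if $\lambda_1=o(n)$, and that fraction is $O(\lambda_1/n)$. We also show that Frobenius's formula for the character ratio at a transposition survives as a two-sided inequality for Brauer characters, and we determine the cases of equality. The proofs compare the orders in which corners can be removed from a shape, and use no information on decomposition numbers.
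\end{abstract}

\maketitle

\section{Introduction}

Let $\chi^\lambda$ be the complex irreducible character of $S_n$ indexed by a partition $\lambda$, and let $\cont(\lambda)$ be the sum of the contents of its cells. By a formula of Frobenius, the value at a transposition $s$ is given by
$$\frac{\chi^\lambda(s)}{\chi^\lambda(1)}=\rho(\lambda),\qquad\text{where }\ \rho(\lambda):=\cont(\lambda)\Big/\binom n2 .$$
Vershik and Kerov \cite{VK} described the limits of all character ratios as $n\to\infty$. In particular, the ratios at fixed nontrivial permutations tend to $0$ exactly when the first row and the first column of $\lambda$ have length $o(n)$. In that case the restriction to any fixed $S_m$ is a multiple of the regular representation, up to a vanishing fraction of the dimension. Quantitative forms of this theorem were obtained by Roichman \cite{Roichman}, Biane \cite{Biane}, and F\'eray and \'Sniady \cite{FS}.

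Over a field of characteristic $p>0$ the simple modules $D^\lambda$ are indexed by the $p$-regular partitions, and even their dimensions are unknown in general. James \cite{James2} studied the growth of $\dim D^\lambda$ when $n-\lambda_1$ is fixed, and Kleshchev, Morotti and Tiep \cite{KMT} gave explicit lower bounds. The work of Zalesskii \cite{Zalesskii} and of Baranov and Kleshchev \cite{BK} on ideals, and that of Kleshchev and Zalesski \cite{KZ} on minimal polynomials, concerns which modules occur in restrictions to small subgroups. It does not give the proportions in which they occur. For character ratios of finite groups in general we refer to the survey \cite{Tiep}. The two classical results above thus lead to two problems:
\begin{enumerate}
\item[$\bullet$] {\it Problem A:} For which sequences of $p$-regular partitions $\lambda$ of $n$ is the restriction of $D^\lambda$ to each fixed $S_m$ free, up to a summand of dimension $o(\dim D^\lambda)$?
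\item[$\bullet$] {\it Problem B:} What does $\lambda$ tell us about the value of the Brauer character $\varphi^\lambda$ of $D^\lambda$ at a transposition?
\end{enumerate}

We solve Problem A for every prime: the condition is $\lambda_1=o(n)$. More precisely, for $n\geq 2m$ there is a free summand of codimension at most
$$\Big(\frac{m^5\,m!}{6}+pm^2\Big)\,\frac{\lambda_1}{n}\,\dim D^\lambda .$$
This controls Brauer character ratios, and also fixed spaces and Jordan blocks, which Brauer characters do not see. For Problem B, with $p$ odd and $\lambda^M$ the Mullineux conjugate of $\lambda$, we prove
$$-\rho(\lambda^M)\ \leq\ \frac{\varphi^\lambda(s)}{\varphi^\lambda(1)}\ \leq\ \rho(\lambda),$$
where either bound is attained exactly when the corresponding Specht module is simple.

The method resembles Ta\c{s}k\i n's proof \cite{Taskin} that her plactic relations generate the fibres of domino insertion, a proof whose type $A$ ancestor is due to Knuth \cite{Knuth}. She removes two corners of a shape in both orders, joins the two results by a local move when this is possible, and isolates the exceptional pairs of corners for which it is not. We make a similar comparison inside a quotient of a Specht module. There a pair of corners is exceptional when only one of its two orders of removal survives in the quotient. We do not try to list these pairs. We show that each of them increases a certain sum which telescopes, so that they are rare.

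Section~\ref{background} collects what we need on Specht modules, on Mullineux's map and on bases of minimal weight. In Section~\ref{main} we introduce the exchange classes and prove the results above.

\begin{remark}
We have not seen Problems A and B stated as formal conjectures; to our knowledge, no general answer to either was known. We treat only the regular point of the Vershik--Kerov theory, and do not determine the limits of Brauer characters when $\lambda_1/n$ stays away from $0$. Our strategy resembles that of \cite{Taskin} but uses none of its theorems. Lemma~\ref{greedy} is the greedy algorithm for matroids \cite{Edmonds}. Theorem~\ref{frobenius} has the form of a slope stability statement, and Corollary~\ref{lattice} follows from it by the uniqueness argument familiar from Langton's work \cite{Langton} on vector bundles.
\end{remark}

\section{Related background}\label{background}

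Throughout, $F$ is a field of characteristic $p>0$ and $\lambda$ is a partition of $n\geq2$. The {\it content} of the cell in row $i$ and column $j$ is $j-i$. A partition is {\it $p$-regular} if no nonzero part is repeated $p$ times. We regard $S_m$ as the subgroup of $S_n$ which fixes $m+1,\ldots,n$.

\begin{definition}
A {\it tableau} $t$ is a bijective filling of $\lambda$ by $1,\ldots,n$. It is {\it standard} if its rows and columns increase, and $\SYT(\lambda)$ is the set of standard tableaux. We write $\col_t(k)$ and $c_t(k)$ for the column and the content of the cell containing $k$.
\end{definition}

\begin{definition}\label{order}
Let $N_{k,j}(t)$ be the number of entries at most $k$ in the first $j$ columns of $t$. We write $t\leq t'$ if $N_{k,j}(t)\geq N_{k,j}(t')$ for all $k$ and $j$.
\end{definition}

For a standard tableau $T$, the numbers $N_{k,j}(T)$ with $k$ fixed determine the shape occupied by $1,\ldots,k$. Increasing these numbers lowers that shape in the dominance order.

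\subsection{Specht modules}

Let $M^\lambda$ be the permutation module on the row tabloids of shape $\lambda$, with the bilinear form for which the tabloids are orthonormal. The {\it polytabloid} $e_t\in M^\lambda$ is the signed sum of the tabloids obtained by permuting the entries of $t$ within columns. We have $ge_t=e_{gt}$ for $g\in S_n$, and interchanging two entries of a column changes the sign of $e_t$. The {\it Specht module} $S^\lambda$ is the span of the polytabloids. We use the following facts from \cite[Sections 7, 8 and 11]{James}.

\begin{theorem}\label{james}
\begin{enumerate}
\item[$i)$] The $e_T$ with $T\in\SYT(\lambda)$ form a basis of $S^\lambda$.
\item[$ii)$] Every $e_t$ is a linear combination of the $e_T$ with $T\in\SYT(\lambda)$ and $T\leq t$.
\item[$iii)$] If $\lambda$ is $p$-regular, the quotient $D^\lambda$ of $S^\lambda$ by the radical of the form is simple. These modules are all the simple $FS_n$-modules.
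\end{enumerate}
\end{theorem}

Part $ii)$ is what the straightening algorithm gives. Indeed, a Garnir relation exchanges entries of one column with smaller entries of the next column, and this cannot decrease any $N_{k,j}$.

From now on $D$ denotes a nonzero quotient of $S^\lambda$, and $\bar e_t$ is the image of $e_t$ in $D$. The next definition provides a substitute for the trace of a transposition which also makes sense for $p=2$.

\begin{definition}\label{delta}
For a transposition $s=(i,j)$, let $D_s\subset D$ be spanned by all the vectors $\bar e_t-\bar e_{st}$, together with the $\bar e_t$ for which $i$ and $j$ lie in the same column of $t$. We set
$$\delta(D)=\dim D-2\dim D_s .$$
\end{definition}

Since $gD_s=D_{gsg^{-1}}$, the number $\delta(D)$ does not depend on $s$. If $p$ is odd then $D_s$ is the $(-1)$-eigenspace of $s$, so $\delta(D)$ is the value of the Brauer character of $D$ at $s$.

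\begin{lemma}\label{isotropic}
If $p=2$ and $\lambda$ is $2$-regular, then $\delta(D^\lambda)\geq0$.
\end{lemma}

\begin{proof}
Each spanning vector in Definition~\ref{delta} comes from an integral combination $x$ of tabloids with $sx=-x$. Such an $x$ has coefficient zero on the tabloids fixed by $s$, and opposite coefficients on two tabloids interchanged by $s$. Hence any two such combinations have an even inner product. So $D^\lambda_s$ is totally isotropic for the nondegenerate form on $D^\lambda$, and its dimension is at most $\frac12\dim D^\lambda$.
\end{proof}

\subsection{Mullineux's map}

The {\it rim} of a partition consists of its cells $(i,j)$ for which $(i+1,j+1)$ is not a cell. Take the first $p$ cells of the rim, starting at the end of the first row. Then take $p$ more, starting at the end of the next row not yet visited, and continue until the last row is reached; the final group may be shorter. The cells taken form the {\it $p$-rim}. Let $k(\lambda)$ be the number of successive removals of $p$-rims which reduce $\lambda$ to the empty partition.

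Mullineux \cite{Mullineux} defined an involution $\lambda\mapsto\lambda^M$ on the $p$-regular partitions of $n$. By its construction the successive $p$-rims of $\lambda$ and $\lambda^M$ have the same sizes, so that $k(\lambda^M)=k(\lambda)$.

\begin{theorem}[Ford and Kleshchev \cite{FK}]\label{mull}
For every $p$-regular $\lambda$ we have $D^\lambda\otimes\sgn\cong D^{\lambda^M}$.
\end{theorem}

\begin{lemma}\label{firstrow}
For every $p$-regular $\lambda$ we have $(\lambda^M)_1\leq p\lambda_1$.
\end{lemma}

\begin{proof}
A $p$-rim contains at least one and at most $p$ cells of the first row. Therefore $(\lambda^M)_1\leq p\,k(\lambda^M)=p\,k(\lambda)\leq p\lambda_1$.
\end{proof}

\subsection{Bases of minimal weight}

Let $(y_T)$ be a finite family of vectors spanning a vector space $Y$, and let $w$ be a real function on the index set. A {\it basis set} is a set $B$ of indices such that $(y_T)_{T\in B}$ is a basis of $Y$. We write $w(B)=\sum_{T\in B}w(T)$, and we call $B$ {\it $w$-minimal} if $w(B)$ is as small as possible. Let $Y_{\leq\theta}$ be the span of the $y_T$ with $w(T)\leq\theta$.

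\begin{lemma}\label{greedy}
A basis set $B$ is $w$-minimal if and only if, for every $\theta$, the $y_T$ with $T\in B$ and $w(T)\leq\theta$ span $Y_{\leq\theta}$. If $w$ is injective, there is only one $w$-minimal basis set.
\end{lemma}

\begin{proof}
Any basis set has at most $\dim Y_{\leq\theta}$ elements of weight at most $\theta$. Choosing vectors greedily, in order of increasing weight, attains these bounds for all $\theta$ at once. The sum $w(B)$ decreases strictly when these counts increase, which proves the first claim. If $w$ is injective, the counts determine $B$.
\end{proof}

We apply this to the family $(\bar e_T)_{T\in\SYT(\lambda)}$ in $D$, with the following weights.

\begin{definition}\label{weights}
Let $\gamma_1\geq\cdots\geq\gamma_n$ be real numbers, and let $f$ be one of the statistics $\col$ and $c$. The associated {\it weight} is
$$w(t)=\sum_{k=1}^n\gamma_k\,f_t(k).$$
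\end{definition}

Put $P_k(t)=f_t(1)+\cdots+f_t(k)$. Then $P_n$ is constant and
\begin{equation}\label{abel}
w(t)=\sum_{k=1}^{n-1}(\gamma_k-\gamma_{k+1})P_k(t)+\gamma_nP_n .
\end{equation}
For $f=\col$ we have $P_k(t)=\sum_{j=0}^{\lambda_1-1}(k-N_{k,j}(t))$. For $f=c$ and $t$ standard, $P_k(t)$ is the content sum of the shape occupied by $1,\ldots,k$, and content sums are increasing for the dominance order. In both cases $P_k$ weakly decreases when the numbers $N_{k,j}$ increase. Thus $t\leq t'$ implies $w(t)\leq w(t')$, for all tableaux if $f=\col$ and for standard tableaux if $f=c$.

\section{Exchanging corners in quotients of Specht modules}\label{main}

\begin{definition}
A {\it window} is a set $J=\{a+1,\ldots,a+m\}\subset\{1,\ldots,n\}$, and $G_J\cong S_m$ is the group of its permutations. Two standard tableaux lie in the same {\it exchange class} if every entry outside $J$ occupies the same cell in both.
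\end{definition}

The entries of $J$ fill the same skew shape in all the tableaux of a class $C$. The elements of $C$ are the different orders in which the cells of this skew shape can be removed as corners. In particular $|C|\leq m!$.

Fix a weight $w$ and a window $J$. Let $w'$ be the weight obtained by replacing each $\gamma_k$ with $k\in J$ by the mean of these $m$ numbers, and put $w''=w-w'$. The new coefficients are still weakly decreasing, and $w'$ is constant on each class.

Partially order the classes by imposing the inequalities of Definition~\ref{order} only for $k\notin\{a+1,\ldots,a+m-1\}$. By \eqref{abel}, $w'$ is weakly increasing for this partial order. We may therefore choose a total order of the classes which refines it and along which $w'$ weakly increases. Let $D_{\leq C}$ be spanned by the $\bar e_T$ with $T$ in $C$ or in an earlier class, and define $D_{<C}$ in the same way from the earlier classes alone.

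The numbers $N_{k,j}$ with $k\notin\{a+1,\ldots,a+m-1\}$ are unchanged by $G_J$. By Theorem~\ref{james}~$ii)$, the spaces $D_{\leq C}$ therefore form a filtration of $D$ by $FG_J$-submodules. Its factors are
$$Q_C=D_{\leq C}/D_{<C},$$
and $Q_C$ is spanned by the images of the $\bar e_T$ with $T\in C$.

\begin{definition}
A basis set of $D$ is {\it adapted} to $J$ if it is a union $\bigcup_C B_C$, where $B_C\subset C$ is a basis set of $Q_C$.
\end{definition}

\begin{example}
Let $p=3$ and $\lambda=(2,1)$, so that $D^\lambda$ is the sign module. For $J=\{2,3\}$ the tableaux
$$\begin{array}{cc}1&3\\2\end{array}\qquad\text{and}\qquad\begin{array}{cc}1&2\\3\end{array}$$
form one class $C$, which records the two orders of removing the two corners of $\lambda$. We have $\dim Q_C=2$ for $D=S^\lambda$, but $\dim Q_C=1$ for $D=D^\lambda$. This is the smallest exceptional pair of corners.
\end{example}

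Different windows have different adapted basis sets. The following lemma compares all of them with a single basis set, and this is what allows us to sum over the windows.

\begin{lemma}\label{compare}
Let $B$ be a $w$-minimal basis set of $D$ and let $B'$ be adapted to $J$. Then $w''(B)\leq w''(B')$. If equality holds, then $B'$ is $w$-minimal.
\end{lemma}

\begin{proof}
Each set $\{T\mid w'(T)\leq\theta\}$ is the union of an initial segment of classes. So $B'$ is $w'$-minimal by Lemma~\ref{greedy}, and
$$w''(B')-w''(B)=\big(w(B')-w(B)\big)+\big(w'(B)-w'(B')\big)$$
is a sum of two nonnegative terms.
\end{proof}

Let $s\in G_J$ be a transposition, and let $u_C$ be the dimension of the image of $D_s\cap D_{\leq C}$ in $Q_C$. Then $\dim D_s=\sum_Cu_C$, that is,
\begin{equation}\label{additive}
\delta(D)=\sum_C(\dim Q_C-2u_C).
\end{equation}

\subsection{Two corners}

\begin{theorem}\label{frobenius}
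Every nonzero quotient $D$ of $S^\lambda$ satisfies
$$\delta(D)\leq\rho(\lambda)\dim D\qquad\text{and}\qquad\delta(D)\leq\frac{\lambda_1-1}{n-1}\dim D .$$
The first inequality is strict unless $D=S^\lambda$.
\end{theorem}

\begin{proof}
A standard tableau is determined by its sequence of contents. We can therefore choose $\gamma_1>\cdots>\gamma_n$ so that the weight $w$ with $f=c$ is injective on $\SYT(\lambda)$. Let $B$ be the $w$-minimal basis set, and put $x_k=\sum_{T\in B}c_T(k)$.

Fix $i<n$, and take $J=\{i,i+1\}$ and $s=(i,i+1)$. Writing $\Delta(T)=c_T(i+1)-c_T(i)$, we have
$$w''=-\tfrac12(\gamma_i-\gamma_{i+1})\,\Delta .$$
For each class $C$ with $Q_C\neq0$ we choose $B_C$, and we compare $\dim Q_C-2u_C$ with $\Delta(B_C)$.

\vskip.1in
\noindent{\bf Case 1:} The two cells lie in the same row. Then $B_C=C$ has one element, and $\dim Q_C-2u_C\leq1=\Delta(B_C)$.

\vskip.1in
\noindent{\bf Case 2:} The two cells lie in the same column. Then $B_C=C=\{T\}$ and $\bar e_T\in D_s$. Hence $\dim Q_C-2u_C=-1=\Delta(B_C)$.

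\vskip.1in
\noindent{\bf Case 3:} The two cells lie in different rows and different columns. Then $C=\{T,sT\}$, and we may suppose that $\Delta(T)=-\Delta(sT)\geq2$.

\vskip.1in
\noindent{\bf Case 3.1:} $\dim Q_C=2$. Then $B_C=C$, and $\bar e_T-\bar e_{sT}\in D_s$ has a nonzero image in $Q_C$. Hence $\dim Q_C-2u_C\leq0=\Delta(B_C)$.

\vskip.1in
\noindent{\bf Case 3.2:} $\dim Q_C=1$. This is the exceptional case. Since $s$ interchanges $\bar e_T$ and $\bar e_{sT}$, both have nonzero images in $Q_C$. We take $B_C=\{T\}$ and obtain the strict inequality $\dim Q_C-2u_C\leq1<\Delta(B_C)$.

\vskip.1in
Let $B'_i$ be the resulting adapted basis set. By \eqref{additive} and Lemma~\ref{compare},
\begin{equation}\label{step}
\delta(D)\leq\Delta(B'_i)\leq\Delta(B)=x_{i+1}-x_i .
\end{equation}
As $x_1=0$, it follows that $x_k\geq(k-1)\delta(D)$ for all $k$. Now
$$x_1+\cdots+x_n=\cont(\lambda)\dim D\qquad\text{and}\qquad x_n\leq(\lambda_1-1)\dim D,$$
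and these give the two inequalities of the theorem.

Suppose that the first of them is an equality. Then \eqref{step} consists of equalities for every $i$. So Case 3.2 never occurs, and $B'_i$ is a union of classes for the window $\{i,i+1\}$. By Lemma~\ref{compare} the set $B'_i$ is also $w$-minimal, so $B'_i=B$. Consequently $B$ is closed under every interchange of consecutive entries which preserves standardness. These interchanges connect $\SYT(\lambda)$, since any standard tableau is carried by them to the one filled column by column. Thus $B=\SYT(\lambda)$ and $D=S^\lambda$.
\end{proof}

\begin{corollary}\label{brauer}
Let $\lambda$ be $p$-regular.
\begin{enumerate}
\item[$i)$] If $p$ is odd and $s$ is a transposition, then
$$-\rho(\lambda^M)\leq\frac{\varphi^\lambda(s)}{\varphi^\lambda(1)}\leq\rho(\lambda).$$
Equality holds on the right if and only if $S^\lambda$ is simple, and on the left if and only if $S^{\lambda^M}$ is simple.
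\item[$ii)$] For every $p$ we have $-\delta(D^\lambda)\leq\dfrac{2p\lambda_1}{n}\dim D^\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
For odd $p$, Theorem~\ref{mull} gives $\delta(D^\lambda)=-\delta(D^{\lambda^M})$. Part $i)$ follows by applying Theorem~\ref{frobenius} to $\lambda$ and to $\lambda^M$; for a simple Specht module, equality is Frobenius's formula. Part $ii)$ for odd $p$ follows from the second inequality of Theorem~\ref{frobenius} for $\lambda^M$ and Lemma~\ref{firstrow}. For $p=2$ it follows from Lemma~\ref{isotropic}.
\end{proof}

Theorem~\ref{frobenius} also singles out the Specht lattice $L^\lambda$, the $\mathbb Z_p$-span of the polytabloids, among all the lattices which afford $\chi^\lambda$.

\begin{corollary}\label{lattice}
Let $p$ be odd and let $L$ be a full $\mathbb Z_pS_n$-lattice in $\mathbb Q_p\otimes L^\lambda$. Then $L$ is a scalar multiple of $L^\lambda$ if and only if the Brauer character ratio at a transposition is at most $\rho(\lambda)$ for every nonzero quotient of $L/pL$.
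\end{corollary}

\begin{proof}
The condition is necessary by Theorem~\ref{frobenius}. Suppose that it holds, and rescale so that $L^\lambda\subset L$ and $L^\lambda\not\subset pL$. The image $X$ of $L^\lambda$ in $L/pL$ is nonzero. The ratio of $L/pL$ is $\rho(\lambda)$, and its quotient by $X$ is zero or has ratio at most $\rho(\lambda)$. Hence $X$ has ratio at least $\rho(\lambda)$. But $X$ is a quotient of $S^\lambda$, so $X\cong S^\lambda$ by Theorem~\ref{frobenius}. Comparing dimensions gives $X=L/pL$, and so $L=L^\lambda$ by Nakayama's lemma.
\end{proof}

\subsection{Several corners}

We now take the weight with $f=\col$ and $\gamma_k=-k$. For the window $J=\{a+1,\ldots,a+m\}$ we have $w''=-\eta_a$, where
$$\eta_a(t)=\sum_{r=1}^m\Big(r-\frac{m+1}{2}\Big)\col_t(a+r)\ \in\ \tfrac12\mathbb Z .$$

Suppose that the skew shape of a class $C$ is a {\it vertical strip}, which means that no two of its cells lie in the same row. Let $\nu_1,\nu_2,\ldots$ be the lengths of its columns. Every distribution of $J$ into columns of these sizes then gives exactly one element of $C$. It follows that $G_J$ permutes the vectors $e_T$ with $T\in C$ transitively, up to sign. If all $\nu_j$ are at most $1$, these vectors span a copy of the regular module $FG_J$.

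\begin{definition}
A class $C$ with $Q_C\neq0$ is {\it complete} if its skew shape is a vertical strip and $\dim Q_C=|C|$. Otherwise it is {\it exceptional}.
\end{definition}

\begin{lemma}\label{local}
Let $Q_C\neq0$, and let $B_C\subset C$ be a basis set of $Q_C$ which maximizes $\eta_a(B_C)$. Then $\eta_a(B_C)\geq0$, and $\eta_a(B_C)\geq\frac12$ if $C$ is exceptional.
\end{lemma}

\begin{proof}
Write $\eta=\eta_a$, and let $Q^{\geq\theta}\subset Q_C$ be spanned by the images of the $\bar e_U$ with $U\in C$ and $\eta(U)\geq\theta$. By Lemma~\ref{greedy},
$$\dim Q^{\geq\theta}=\#\{T\in B_C\mid\eta(T)\geq\theta\}.$$
Let $g\in G_J$ and $T\in C$. By Theorem~\ref{james}~$ii)$, the image of $g\bar e_T$ in $Q_C$ is a combination of the images of the $\bar e_U$ with $U\in C$ and $U\leq gT$. For such $U$ we have $w(U)\leq w(gT)$ and $w'(U)=w'(gT)$, hence $\eta(U)\geq\eta(gT)$. The images of the $g\bar e_T$ with $T\in B_C$ are linearly independent, so for every $\theta$
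$$\#\{T\in B_C\mid\eta(gT)\geq\theta\}\leq\#\{T\in B_C\mid\eta(T)\geq\theta\}.$$
Therefore
\begin{equation}\label{rearrange}
\sum_{T\in B_C}\eta(gT)\leq\eta(B_C),
\end{equation}
and equality forces the values $\eta(gT)$ and the values $\eta(T)$, for $T\in B_C$, to form the same multiset. The coefficients in $\eta$ sum to zero, so the left side of \eqref{rearrange} has mean $0$ over $g\in G_J$. This proves that $\eta(B_C)\geq0$.

Since $\eta(B_C)\in\frac12\mathbb Z$, it remains to show that $C$ is complete when $\eta(B_C)=0$. In that case \eqref{rearrange} is an equality for every $g$. Take $T\in B_C$, and choose $g$ so that $\eta(gT)$ is as small as possible. Then some $U\in B_C$ has this same value of $\eta$. The coefficients in $\eta$ are strictly increasing, so by the rearrangement inequality
\begin{equation}\label{decreasing}
\col_U(a+1)\geq\col_U(a+2)\geq\cdots\geq\col_U(a+m).
\end{equation}
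As $U$ is standard, no two entries of $J$ lie in the same row. Thus the skew shape is a vertical strip. Moreover $U$ is the only element of $C$ satisfying \eqref{decreasing}, so all the other elements of $C$ have a larger value of $\eta$.

Suppose that the images in $Q_C$ of the $\bar e_T$ with $T\in C$ satisfy a nontrivial linear relation. Since $G_J$ permutes these vectors transitively up to sign, they satisfy a relation which involves $U$. Then the image of $\bar e_U$ lies in $Q^{\geq\theta}$ for $\theta=\eta(U)+\frac12$. That space is spanned by the elements of $B_C$ other than $U$, which contradicts $U\in B_C$. Hence $\dim Q_C=|C|$.
\end{proof}

\begin{theorem}\label{free}
Let $\lambda$ be a $p$-regular partition of $n$, and let $2\leq m\leq n/2$. The restriction of $D^\lambda$ to $S_m$ has a free direct summand of codimension at most $\varepsilon\dim D^\lambda$, where
$$\varepsilon=\Big(\frac{m^5\,m!}{6}+pm^2\Big)\frac{\lambda_1}{n}.$$
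\end{theorem}

\begin{proof}
Put $D=D^\lambda$ and let $B$ be a $w$-minimal basis set. We first find a window with few exceptional classes.

Consider $\sum_{a=0}^{n-m}\eta_a(T)$ as a linear combination of the numbers $\col_T(k)$. The coefficient of $\col_T(k)$ is negative for $k<m$ and zero for $m\leq k\leq n-m+1$. For $k=n+1-j$ with $1\leq j<m$ it equals $j(m-j)/2$. Hence
$$\sum_{a=0}^{n-m}\eta_a(T)\leq\frac{m(m^2-1)}{12}\,\lambda_1$$
for every $T$. There are more than $n/2$ windows, so for some $a$
$$\eta_a(B)\leq\frac{m^3\lambda_1}{6n}\dim D .$$
Fix this window $J$, and let $B'$ be the adapted basis set formed from the sets $B_C$ of Lemma~\ref{local}. Lemma~\ref{compare} gives $\eta_a(B')\leq\eta_a(B)$. By Lemma~\ref{local} there are therefore at most $2\eta_a(B)$ exceptional classes. The total dimension $d_1$ of their factors $Q_C$ satisfies
\begin{equation}\label{d1}
d_1\leq\frac{m^3\,m!\,\lambda_1}{3n}\dim D .
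\end{equation}

Next let $s=(a+1,a+2)$. We estimate the terms of \eqref{additive} for the classes with $Q_C\neq0$.

\vskip.1in
\noindent{\bf Case 1:} $C$ is exceptional. We use the trivial bound $\dim Q_C-2u_C\leq\dim Q_C$.

\vskip.1in
\noindent{\bf Case 2:} $C$ is complete, with column lengths $\nu_1,\nu_2,\ldots$. The number of $T\in C$ in which $a+1$ and $a+2$ share a column is
$$b_C=|C|\,\sum_j\binom{\nu_j}{2}\Big/\binom m2 .$$
For each of these, $\bar e_T\in D_s$. The other elements of $C$ fall into pairs $\{T,sT\}$, and each pair gives a vector $\bar e_T-\bar e_{sT}\in D_s$. All these vectors are independent in $Q_C$. Hence $u_C\geq b_C+\frac12(|C|-b_C)$, that is, $\dim Q_C-2u_C\leq-b_C$.

\vskip.1in
\noindent{\bf Case 2.1:} All $\nu_j$ are at most $1$. Then $b_C=0$ and $Q_C\cong FG_J$.

\vskip.1in
\noindent{\bf Case 2.2:} Some $\nu_j$ is at least $2$. Then $b_C\geq\dim Q_C/\binom m2$.

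\vskip.1in
Let $d_2$ be the total dimension of the factors in Case 2.2. Summing over the classes, we obtain $\delta(D)\leq d_1-d_2/\binom m2$. Therefore
$$d_1+d_2\leq\Big(1+\binom m2\Big)d_1-\binom m2\delta(D).$$
Both $1+\binom m2$ and $\binom m2$ are at most $m^2/2$. So \eqref{d1} and Corollary~\ref{brauer}~$ii)$ give $d_1+d_2\leq\varepsilon\dim D$.

All the remaining factors of the filtration are free. A free $FG_J$-module is both projective and injective, so these factors split off one after another. Thus $D$ has a free $FG_J$-summand of codimension $d_1+d_2$. Since $G_J$ is conjugate to $S_m$, the theorem follows.
\end{proof}

\begin{corollary}\label{consequences}
In the situation of Theorem~\ref{free} the following hold.
\begin{enumerate}
\item[$i)$] If $1\neq g\in S_m$ has order prime to $p$, then $|\varphi^\lambda(g)|\leq\varepsilon\,\varphi^\lambda(1)$.
\item[$ii)$] For every subgroup $H$ of $S_m$, the dimension of the $H$-fixed subspace of $D^\lambda$ differs from $\dim D^\lambda/|H|$ by at most $\varepsilon\dim D^\lambda$.
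\item[$iii)$] If $g\in S_m$ has order $p^k$, its Jordan blocks of size less than $p^k$ on $D^\lambda$ have total dimension at most $\varepsilon\dim D^\lambda$.
\end{enumerate}
\end{corollary}

\begin{proof}
On the free summand, the Brauer character vanishes away from the identity, the $H$-fixed vectors make up the fraction $1/|H|$ of the dimension, and all Jordan blocks of an element of order $p^k$ have size $p^k$. The complementary summand has dimension at most $\varepsilon\dim D^\lambda$.
\end{proof}

\begin{remark}
For odd $p$ the order of magnitude $\lambda_1/n$ in Theorem~\ref{free} cannot be improved. The partition $\lambda=(k(p-1),\ldots,2(p-1),p-1)$ is a $p$-core, so $D^\lambda=S^\lambda$. As $k\to\infty$,
$$\frac{\varphi^\lambda(s)}{\varphi^\lambda(1)}=\rho(\lambda)\sim\frac{4(p-2)}{3(p-1)k},\qquad\text{while}\qquad\frac{\lambda_1}{n}=\frac{2}{k+1}.$$
The codimension of any free summand is at least $|\varphi^\lambda(s)|$.
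\end{remark}

We can now answer Problem A.

\begin{theorem}\label{criterion}
Let $\lambda=\lambda(n)$ be a sequence of $p$-regular partitions of $n$, with $n\to\infty$. The following are equivalent.
\begin{enumerate}
\item[$i)$] $\lambda_1=o(n)$.
\item[$ii)$] For every fixed $m$, the restriction of $D^\lambda$ to $S_m$ has a free direct summand of codimension $o(\dim D^\lambda)$.
\end{enumerate}
When they hold, $\varphi^\lambda(g)/\varphi^\lambda(1)\to0$ for every fixed permutation $g\neq1$ of order prime to $p$.
\end{theorem}

\begin{proof}
Condition $i)$ implies $ii)$ and the last assertion, by Theorem~\ref{free} and Corollary~\ref{consequences}. Suppose now that $ii)$ holds and that $\lambda_1\geq\alpha n$ along a subsequence, for some $\alpha>0$. Put $D=D^\lambda$ and $r=\lfloor2/\alpha\rfloor$, and fix $m$.

For a tableau $T$, let $K(T)$ be the set of its entries in the columns of index greater than $\lambda_1/2$. These columns have length at most $r$, and together they contain $k\geq\alpha n/2$ cells. Choose any basis set $B$ of $D$. Averaging over the $m$-element subsets of $\{1,\ldots,n\}$, we find one, say $I$, such that
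$$\#\{T\in B\mid I\subset K(T)\}\geq\binom km\binom nm^{-1}\dim D .$$

Let $G\cong S_m$ be the group of permutations of $I$. It acts on $(F^r)^{\otimes m}$ by permuting the factors; let $\mathfrak a\subset FG$ be the annihilator of this module. Then $\dim FG/\mathfrak a\leq r^{2m}$. If $I\subset K(T)$, every tabloid occurring in $e_T$ has the entries of $I$ in its first $r$ rows. The $FG$-module generated by such a tabloid is isomorphic to a summand of $(F^r)^{\otimes m}$. Hence $\mathfrak a\,\bar e_T=0$, and the subspace of $D$ killed by $\mathfrak a$ has dimension at least
$$\big((\alpha/2)^m-o(1)\big)\dim D .$$

On the other hand, $FG$ is a symmetric algebra, so the subspace of the regular module killed by $\mathfrak a$ has dimension $\dim FG/\mathfrak a$. By $ii)$, the subspace of $D$ killed by $\mathfrak a$ therefore has dimension at most
$$\big(r^{2m}/m!+o(1)\big)\dim D .$$
Letting $n\to\infty$ gives $(\alpha/2)^m\leq r^{2m}/m!$. This is false for large $m$, so $i)$ holds.
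\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A. Baranov and A. Kleshchev, {\it Maximal ideals of modular group algebras of the finitary symmetric and alternating groups}, Trans. Amer. Math. Soc. {\bf 351} (1999).

\bibitem{Biane} P. Biane, {\it Representations of symmetric groups and free probability}, Adv. Math. {\bf 138} (1998).

\bibitem{Edmonds} J. Edmonds, {\it Matroids and the greedy algorithm}, Math. Programming {\bf 1} (1971).

\bibitem{FS} V. F\'eray and P. \'Sniady, {\it Asymptotics of characters of symmetric groups related to Stanley character formula}, Ann. of Math. {\bf 173} (2011).

\bibitem{FK} B. Ford and A. Kleshchev, {\it A proof of the Mullineux conjecture}, Math. Z. {\bf 226} (1997).

\bibitem{James} G. D. James, {\it The representation theory of the symmetric groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem{James2} G. D. James, {\it On the minimal dimensions of irreducible representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc. {\bf 94} (1983).

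\bibitem{KMT} A. Kleshchev, L. Morotti and P. H. Tiep, {\it Lower bounds for dimensions of irreducible representations of symmetric groups}, Proc. Amer. Math. Soc. (2020).

\bibitem{KZ} A. Kleshchev and A. Zalesski, {\it Minimal polynomials of elements of order $p$ in $p$-modular projective representations of alternating groups}, Proc. Amer. Math. Soc. {\bf 132} (2004).

\bibitem{Knuth} D. E. Knuth, {\it Permutations, matrices, and generalized Young tableaux}, Pacific J. Math. {\bf 34} (1970).

\bibitem{Langton} S. G. Langton, {\it Valuative criteria for families of vector bundles on algebraic varieties}, Ann. of Math. {\bf 101} (1975).

\bibitem{Mullineux} G. Mullineux, {\it Bijections of $p$-regular partitions and $p$-modular irreducibles of the symmetric groups}, J. London Math. Soc. {\bf 20} (1979).

\bibitem{Roichman} Y. Roichman, {\it Upper bound on the characters of the symmetric groups}, Invent. Math. {\bf 125} (1996).

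\bibitem{Taskin} M. Ta\c{s}k\i n, {\it Plactic relations for $r$-domino tableaux}, arXiv:0803.1148.

\bibitem{Tiep} P. H. Tiep, {\it Representations of finite groups and applications}, Proceedings of the International Congress of Mathematicians, Rio de Janeiro, 2018.

\bibitem{VK} A. M. Vershik and S. V. Kerov, {\it Asymptotic theory of characters of the symmetric group}, Funct. Anal. Appl. {\bf 15} (1981).

\bibitem{Zalesskii} A. E. Zalesskii, {\it Modular group rings of the finitary symmetric group}, Israel J. Math. {\bf 96} (1996).

\end{thebibliography}

\end{document}
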